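\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[text={145mm,228mm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tO}{\widetilde{\mathrm{O}}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tE}{\widetilde{E}}
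\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\numberwithin{equation}{section}

\begin{document}

\title[Components of moduli of lattice polarizable cubic fourfolds]{On the components of the moduli spaces of lattice polarizable cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the moduli space $\CC_M$ of $M$-polarizable cubic fourfolds for every lattice $M$, both over $\C$ and over $\Q$. Yang and Yu proved irreducibility when the rank of $M$ and the length of its discriminant group add up to at most $20$. We show that the optimal bound is $21$ over $\C$ and $22$ over $\Q$. When $\CC_M$ has positive dimension, its components form a torsor under an explicit elementary abelian $2$-group, and they are defined over an explicit multiquadratic field. Reducible spaces first appear in rank $11$, where we classify them. In each rank from $12$ to $20$, every power of $2$ occurs as the number of components.
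\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\CC$ be the moduli space of smooth complex cubic fourfolds. For $[X]\in\CC$, the algebraic cohomology $A(X)=H^4(X,\Z)\cap H^{2,2}(X)$ is a positive definite lattice, and it contains the square $h_X^2$ of the hyperplane class. Given a lattice $M$, one calls $X$ \emph{$M$-polarizable} if $M$ is isometric to a primitive sublattice of $A(X)$ containing $h_X^2$. These cubics form a closed subset $\CC_M\subset\CC$. If $M$ has rank $2$, then $\CC_M$ is either empty or an irreducible divisor, by a fundamental theorem of Hassett \cite{Has00}.

Lattices of higher rank were studied by Yang--Yu \cite{YY}. Write $r(M)$ for the rank of $M$ and $\ell(M)$ for the minimal number of generators of $M^\vee/M$. An element $\oo\in M$ is \emph{distinguished} if $(\oo.\oo)=3$ and $\oo^\perp$ is even. A \emph{root} is an element of square $2$. Apart from the trivial case of rank one, $\CC_M$ is empty unless
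\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
M\text{ is positive definite},\quad 2\le r(M)\le 21,\\
M\text{ has a distinguished element }\oo,\text{ and }M\text{ has no roots}.
\end{gathered}
\end{equation}
The main theorem of Yang--Yu \cite[Theorem 1.1]{YY} says that if \eqref{star} holds and $r(M)+\ell(M)\le20$, then $\CC_M$ is non-empty and irreducible of codimension $r(M)-1$. They also treat the value $21$ when the orthogonal complement of $M$ splits off $U$ or $U(2)$, prove non-emptiness up to $22$, and indicate a lattice of rank $21$ for which the finite set $\CC_M$ has more than one point \cite[Remark 5.10, Corollary 5.5, Remark 4.15]{YY}. We know of no later improvement of their bound.

The subvariety $\CC_M$ is defined over $\Q$, so there is an arithmetic irreducibility problem as well as a geometric one. Our first result gives the optimal bound for each.

\begin{thm}[see Corollaries \ref{cor:21}, \ref{cor:22} and Theorem \ref{thm:sharp}]\label{thm:A}
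Let $M$ satisfy \eqref{star}.
\begin{enumerate}
\item If $r(M)+\ell(M)\le21$, then $\CC_M$ is non-empty and irreducible.
\item If $r(M)+\ell(M)\le22$, then $\CC_M$ is non-empty and irreducible over $\Q$.
\end{enumerate}
Both bounds are optimal in every rank in which they are not automatic. Namely, in each rank from $11$ to $21$ there is an $M$ with $r(M)+\ell(M)=22$ and $\CC_M$ reducible, and in each rank from $12$ to $21$ there is an $M$ with $r(M)+\ell(M)=23$ and $\CC_M$ reducible over $\Q$.
\end{thm}

We deduce this from a description of $\CC_M$ with no hypothesis on $r(M)+\ell(M)$. From the Jordan decompositions of the lattices $M\otimes\Z_p$ we read off square classes $d_p$ and a finite set $S$ of \emph{critical} primes, which is empty if $r(M)+\ell(M)\le22$ (Definition \ref{def:local}). The same decompositions, together with the finite group $\OO(M,\oo)$ of isometries fixing $\oo$, give two finite elementary abelian $2$-groups $E(M)$ and $E_\Q(M)$ (Definition \ref{def:E}).

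\begin{thm}[see Theorems \ref{thm:comp}, \ref{thm:galois}]\label{thm:B}
Let $M$ satisfy \eqref{star}. Then $\CC_M$ is non-empty if and only if $r(M)+\ell(M)\le23$ and $d_p=1$ for all $p\in S$. In this case $\CC_M$ has pure codimension $r(M)-1$, and the following hold.
\begin{enumerate}
\item If $r(M)\le20$, then $E(M)$ acts simply transitively on the set of irreducible components of $\CC_M$. The group $\Aut(\C)$ acts on this set through the cyclotomic character and a natural map $\widehat\Z^\times\to E(M)$.
\item If $r(M)=21$, let $T$ be the transcendental lattice of a cubic in $\CC_M$, $q_T$ its discriminant form, and $\Cl(D)$ the class group of the discriminant $D$ of the primitive binary form proportional to $T$. Then
\[
|\CC_M|=|\Cl(D)^2|\cdot\bigl|\OO(M,\oo)\backslash\OO(q_T)/\SO(T)\bigr|.
\]
\item In every rank, $\CC_M$ has exactly $|E_\Q(M)|$ irreducible components over $\Q$. In particular, it is irreducible over $\Q$ if $|S|\le1$.
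\end{enumerate}
\end{thm}

The answer is particularly simple in the first rank that is not completely covered by \cite{YY}.

\begin{cor}[see Corollary \ref{cor:11} and Theorem \ref{thm:sharp}]
Let $M$ be a lattice of rank $11$ satisfying \eqref{star}. Then $\CC_M$ is irreducible, except when $M=\langle\oo\rangle\oplus N_0(3)$ for an even lattice $N_0$ with no isometry of determinant $-1$. In that case there are two components, conjugate over $\Q(\sqrt{-3})$. In each rank from $12$ to $20$, the numbers of components of the non-empty spaces $\CC_M$ are exactly the powers of $2$.
\end{cor}

In particular, irreducibility is not a property of the genus of $M$ (Remark \ref{rem:genus}). So no criterion can be stated in terms of the rank and the discriminant form alone.

Let us describe the method and its relation to earlier work. As in \cite{Has00,YY}, the Torelli theorem \cite{Voi86} and the description of the period image \cite{Laz10,Loo09} reduce the geometric problem to classifying primitive embeddings of $M$. Their existence is governed by Nikulin's theory \cite{Nik80}, and our non-emptiness criterion is an explicit form of one due to Mayanskiy \cite[Theorem 6.1]{May11}. To count the embeddings we use the theory of Miranda--Morrison \cite{MM85,MM09}. It was applied to strata of K3 surfaces, with orientations taken into account, by Akyol--Degtyarev \cite{AD15} and Shimada \cite{Shi18}, and our group $E(M)$ and the count in rank $21$ are modelled on these works. We work inside the ambient odd unimodular lattice, so that the prime $3$ needs no separate treatment. We also include a short computation of the local groups of Miranda--Morrison.

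The Galois action is controlled by a reciprocity law for spinor norms and, in rank $21$, by complex multiplication. Both tools belong to the theory of the period map over $\Q$, for which see \cite{MP15,Ito25}, and \cite{Riz05,Tae17} for K3 surfaces. We prove the forms that we need directly, the first by a computation on the Fermat cubic. The Galois action in rank $21$ is analogous to that on singular K3 surfaces, found by Sch\"utt \cite{Sch07} and Shimada \cite{Shi09}.

\section{Lattices and spinor norms}

In this section we recall some facts on quadratic forms, and compute the spinor norms of the $p$-adic isometries that act trivially on the discriminant group.

\subsection{$p$-adic lattices}
Lattices over $\Z$ or $\Z_p$ are non-degenerate and integral, and we put $Q(x)=(x.x)/2$. We write $L_p=L\otimes\Z_p$, and $\tO(L)$ for the group of isometries acting trivially on $L^\vee/L$. The discriminant of a $\Z_p$-lattice is its Gram determinant modulo squares of units. For odd $p$, every $\Z_p$-lattice is even. We use the following facts over $\Z_p$.
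\begin{enumerate}
\item[(L1)] An even unimodular lattice is determined by its rank and discriminant. For odd $p$, both discriminants occur in each positive rank. For $p=2$, the lattices are $U^{k}$ and $U^{k-1}\oplus A_2$. If the rank is at least $2$, then $Q$ takes all unit values. See \cite[\S\S92--93]{OM}.
\item[(L2)] Let $L$ be even unimodular of rank at least $6$. Every isometry between primitive sublattices of $L$ extends to $L$, and $\OO(L)$ is generated by the reflections $\tau_v$ with $v\in L$ and $Q(v)\in\Z_p^\times$. See \cite[\S4]{Kne02}.
\item[(L3)] An even lattice $R$ of rank $k$ embeds primitively in $U^k$ with orthogonal complement $R(-1)$. Indeed, the form $(x,\lambda)\mapsto Q(x)+\lambda(x)$ on $R\times R^\vee$ is hyperbolic.
\item[(L4)] If $T$ is a primitive sublattice of a unimodular lattice $L$, then extension by the identity identifies $\tO(T)$ with the pointwise stabilizer of $T^\perp$ in $\OO(L)$. See \cite[\S1.5]{Nik80}.
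\end{enumerate}

\subsection{Spinor norms}
For a non-degenerate quadratic space $V$ over a field $F$ of characteristic different from $2$, let
\[
\nu=(\det,\theta):\OO(V)\longrightarrow\{\pm1\}\times F^\times/F^{\times2},\qquad \nu(\tau_v)=(-1,Q(v)),
\]
be the determinant and the spinor norm. We write $\Af$ for the finite ad\`eles of $\Q$.

\begin{thm}[{\cite[91:6, 101:8, 104:4]{OM}}]\label{thm:SA}
Let $V$ be an indefinite quadratic space over $\Q$ of dimension at least $3$. Then $\nu$ is surjective on $\OO(V)$ and on each $\OO(V\otimes\Q_p)$. Its kernel in $\OO(V)$ is dense in its kernel in $\OO(V\otimes\Af)$.
\end{thm}

Put $\Delta_p=\{\pm1\}\times\Z_p^\times/\Z_p^{\times2}$. For an even $\Z_p$-lattice $T$, put $\Sigma(T)=\nu(\tO(T))$. By (L2)--(L4), this is a subgroup of $\Delta_p$. These groups were tabulated by Miranda--Morrison \cite[Chapter VII]{MM09}. We prove a compact form of the answer, using the description of $\tO(T)$ by units of the Clifford algebra (cf.\ \cite[\S2]{MP16}).

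\begin{prop}\label{prop:Sigma}
Let $T$ be an even $\Z_p$-lattice of rank at least $2$.
\begin{enumerate}
\item If $Q$ takes a unit value on $T$, then $\Sigma(T)$ is generated by the pairs $(-1,Q(x))$ with $x\in T$ and $Q(x)\in\Z_p^\times$. If $T$ has a unimodular summand of rank at least $2$, then $\Sigma(T)=\Delta_p$.
\item If $Q(T)\subset p\Z_p$, then $\Sigma(T)$ is the image of $\{1\}\times(1+s_2\Z_p)$, where the powers $s_1\mid s_2\mid\cdots$ of $p$ are the elementary divisors of a Gram matrix of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma'$ be the group generated by the pairs in (1). The corresponding reflections lie in $\tO(T)$, so $\Sigma'\subset\Sigma(T)$. If $T$ has a unimodular summand of rank at least $2$, then $\Sigma'=\Delta_p$ by (L1). We exclude this case from now on. Then $\beta(x,y):=(x.y)/2$ is $\Z_p$-valued on $T$, also for $p=2$. Extend $\beta$ to $\bigwedge T$ by Gram determinants, different degrees being orthogonal. Fix a primitive embedding $T\subset L=U^k$ with $k\ge3$.

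\smallskip
\emph{Step 1. For $g\in\tO(T)$, the class $\theta(g)$ is represented by a unit $\beta(\xi,\xi)$, where $\xi\in\bigwedge T$ is even if $\det g=1$ and odd if $\det g=-1$.}

By (L2), $g=\tau_{v_1}\cdots\tau_{v_m}$ with $v_i\in L$ and $Q(v_i)\in\Z_p^\times$. Put $u=v_1\cdots v_m$ in the Clifford algebra $C(L)$, and let $*$ be the anti-involution fixing $L$. The unit $u^*u=\prod Q(v_i)$ represents $\theta(g)$. Since $g$ is also a product of reflections in vectors of $T\otimes\Q_p$, the element $u$ is a scalar multiple of the product of those vectors. As $T$ is primitive, we get $u\in C(L)\cap C(T\otimes\Q_p)=C(T)$.

The algebra $C(T)$ acts on $\bigwedge T$: a vector $x$ acts as the sum of $x\wedge{}$ and contraction with $\beta(x,\cdot)$. This operator is self-adjoint for $\beta$. Hence $\xi=u\cdot1$ satisfies $\beta(\xi,\xi)=u^*u$, and it has the required parity.

\smallskip
Write $T=J\oplus T'$, where $\beta$ is unimodular on $J$ and divisible by $p$ on $T'$. The summands $\bigwedge^iJ\otimes\bigwedge^jT'$ of $\bigwedge T$ are orthogonal, and $\beta$ is divisible by $p^j$ on such a summand. Let $\xi_0$ be the part of $\xi$ of degree $0$.

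\smallskip
\emph{Step 2. Proof of (1).} After multiplying $g$ by a reflection, it suffices to show that $(1,\beta(\xi,\xi))\in\Sigma'$ when $\xi$ is even and $\beta(\xi,\xi)$ is a unit. If $p$ is odd, then $J$ has rank $1$, and $\beta(\xi,\xi)\equiv\xi_0^2\pmod p$ is a square. Let $p=2$. Then $(J,\beta)$ is odd, so it has an orthogonal basis $e_1,\dots,e_n$.

Suppose that $n\ge2$. Since $Q(e_1+2e_2)\equiv5Q(e_1)\pmod8$, we have $(1,5)\in\Sigma'$. If the odd values of $Q$ are not all congruent modulo $4$, then $\Sigma'=\Delta_2$. Otherwise $Q(e_1)Q(e_2)\equiv1\pmod4$. By considering $e_1+e_2+e_3$ and $e_1+x$ with $x\in T'$, we also get $n=2$ and $Q(T')\subset4\Z_2$. Thus the odd number $\beta(\xi,\xi)$ is congruent to a sum of two squares modulo $4$. It is therefore $1$ or $5$ modulo $8$.

Suppose that $n=1$, and put $e=e_1$. The part of $\xi$ of degree $2$ is $e\wedge x+\eta$, with $x\in T'$ and $\eta\in\bigwedge^2T'$. As $\xi_0$ is odd,
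\[
\beta(\xi,\xi)\equiv1+Q(e)Q(x)+\beta(\eta,\eta)\equiv Q(e)Q(e+x)+\beta(\eta,\eta)\pmod 8.
\]
We are done if $8\mid\beta(\eta,\eta)$. Otherwise $\beta(\eta,\eta)\equiv4\pmod 8$, and it suffices to show that $(1,5)\in\Sigma'$. The norm is additive modulo $8$ on $\bigwedge^2T'$, so $\beta(y\wedge z,y\wedge z)\equiv4\pmod 8$ for some $y,z\in T'$. Since $Q(y)$, $Q(z)$ and $\beta(y,z)$ are even,
\begin{align*}
Q(e)Q(e+y)Q(e+z)Q(e+y+z)&\equiv1+Q(y)Q(z)+2\beta(y,z)\\
&\equiv1+\beta(y\wedge z,y\wedge z)\equiv5\pmod8,
\end{align*}
as required.

\smallskip
\emph{Step 3. Proof of (2).} Now $\beta$ is zero modulo $p$ if $p$ is odd, and alternating modulo $2$ if $p=2$. An alternating matrix of odd size is singular, so $p\mid\beta(\xi,\xi)$ for every odd $\xi$. Hence $\det g=1$ for all $g\in\tO(T)$. If $J=0$, then in all degrees at least $2$ the form $\beta$ is divisible by $s_1s_2/4$, and hence by $s_2$. So $\beta(\xi,\xi)\in\xi_0^2+s_2\Z_p$. If $J\ne0$, then $p=2$, the rank of $J$ is even, and $s_2=2$. In both cases $\Sigma(T)$ lies in the stated group.

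That group is trivial unless $s_1=s_2\in\{2,4\}$. In these two cases, a Jordan decomposition provides $x,y\in T$ such that $d=\beta(x\wedge y,x\wedge y)$ is $3$ modulo $4$, respectively $4$ modulo $8$. For $a,b\in\Z_2$, the element $u=a+b(xy-\beta(x,y))$ of $C(T)$ has $u^*u=a^2+db^2$. Suppose that this number is odd. Then $u$ is a unit of $C(L)$, and it is a product of two vectors of the plane $\Q_2x+\Q_2y$. So conjugation by $u$ preserves $L$, fixes $T^\perp$, and has spinor norm $a^2+db^2$. We obtain $1,5,d,d+4$ modulo $8$ in the first case, and $1,5$ in the second.
\end{proof}

\section{Primitive embeddings}

This section classifies the embeddings of $M$ into the middle cohomology lattice up to monodromy. From now on $M$ satisfies \eqref{star}, and $r=r(M)$.

Let $\Lambda=E_8^2\oplus U^2\oplus\mathrm I_{3,0}$ and $h^2=(1,1,1)\in\mathrm I_{3,0}$. Then $\Lambda$ has signature $(21,2)$ and discriminant $1$, and $\Lambda_0=(h^2)^\perp\cong E_8^2\oplus U^2\oplus A_2$. Let $\CE$ be the set of primitive embeddings $M\to\Lambda$ sending $\oo$ to $h^2$, and let $\Gamma=\OO(\Lambda,h^2)$. Define $\CE_p$ and $\Gamma_p$ in the same way over $\Z_p$, and put $\hG=\prod_p\Gamma_p$. Since $\Lambda_2=\langle h^2\rangle\oplus(\Lambda_0)_2$, we have $\Gamma_2=\OO((\Lambda_0)_2)$. By (L1) and (L2), $\nu(\Gamma_p)=\Delta_p$ for all $p$.

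\subsection{Local embeddings}

\begin{defn}\label{def:local}
For each prime $p$, choose a splitting $M_p=M_p'\oplus M_p''$, where $M_p'$ is unimodular, the form on $M_p''$ is divisible by $p$, and $\oo\in M_2'$. Let $\ell_p$ be the rank of $M_p''$, so that $\ell(M)=\max_p\ell_p$. Put
\[
c_p=23-r-\ell_p,\qquad d_p=(-1)^{\ell_p}\disc(M_p')\in\Z_p^\times/\Z_p^{\times2}.
\]
We call $p$ \emph{critical} if $c_p=0$ and $Q(M_p'')\subset p\Z_p$. The second condition is automatic for odd $p$. We denote the set of critical primes by $S$.
\end{defn}

Note that $M_2''$ is even, because it is orthogonal to $\oo$. If $c_2=0$ and $2\notin S$, then $M_2''\cong\langle2a\rangle\oplus R$ for a unit $a$ and an even lattice $R$.

\begin{lem}\label{lem:local}
The integer $c_2$ is even. The set $\CE_p$ is non-empty if and only if $c_p\ge0$ and, when $p\in S$, also $d_p=1$. In this case $\Gamma_p$ acts transitively on $\CE_p$ with stabilizer $\tO(T_p)$, where $T_p$ is the orthogonal complement of the image. Moreover,
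\begin{equation}\label{eq:Tp}
T_p\cong
\begin{cases}
\langle6a\rangle\oplus R(-1)&\text{if }p=2,\ c_2=0\text{ and }d_2\ne1,\\
W_p\oplus M_p''(-1)&\text{otherwise},
\end{cases}
\end{equation}
where $W_p$ is the even unimodular lattice of rank $c_p$ and discriminant $d_p$.
\end{lem}

\begin{proof}
Transitivity follows from (L2), applied to $\Lambda_p$ for odd $p$ and to $(\Lambda_0)_2$ for $p=2$. The stabilizer is given by (L4). For odd $p$, (L2) also shows that any primitive embedding can be moved to one sending $\oo$ to $h^2$.

As $r\le21$, (L1) shows that $M_p'$ embeds in $\Lambda_p$. For $p=2$ we do this by sending $\oo$ to $h^2$ and embedding its complement in $(\Lambda_0)_2$. The complement $L$ of $M_p'$ is even unimodular, of rank $2\ell_p+c_p$ and discriminant $\disc(M_p')$. In particular $c_2$ is even, and $\CE_p\neq\emptyset$ if and only if $M_p''$ embeds primitively in $L$.

Suppose that it does. The bilinear form vanishes on the subspace $M_p''/pM_p''$ of $L/pL$, so $c_p\ge0$. If $p\in S$, this subspace has half the dimension and $Q$ vanishes on it. Then $L\cong U^{\ell_p}$, that is, $d_p=1$.

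Conversely, if $c_p>0$, or if $c_p=0$ and $d_p=1$, then $L\cong U^{\ell_p}\oplus W_p$, and (L3) applies. In the remaining case $p=2$, $L\cong A_2\oplus U^{\ell_2-1}$ and $M_2''\cong\langle2a\rangle\oplus R$. Embed $R$ in $U^{\ell_2-1}$ by (L3), and $\langle2a\rangle$ in $A_2$ by (L1). The complement of the latter is $\langle6a\rangle$.
\end{proof}

\subsection{The groups $E(M)$ and $E_\Q(M)$}
Assume in this subsection that all $\CE_p$ are non-empty, and put $\Sigma_p=\Sigma(T_p)$. This group is given explicitly by \eqref{eq:Tp} and Proposition \ref{prop:Sigma}. In particular,
\begin{equation}\label{eq:Sigma}
\Sigma_p=
\begin{cases}
\Delta_p&\text{if }c_p\ge2,\\
\{(1,1),(-1,2d_p)\}&\text{if }c_p=1,\\
\{(1,1)\}&\text{if }c_p=0\text{ and }p\text{ is odd}.
\end{cases}
\end{equation}
For every $p$, including $2$, the group $\tO(T_p)$ has an element of determinant $-1$ if and only if $p\notin S$. Let $\Delta=\prod_p\Delta_p$ and $\epsilon=((-1,1))_p\in\Delta$, and set
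\[
\tE(M)=\Delta\Big/\Bigl(\langle\epsilon\rangle\cdot\prod_p\Sigma_p\Bigr).
\]
This group is finite, since $c_p\ge2$ when $p\nmid\disc(M)$.

For $\phi,\psi\in\prod_p\CE_p$, choose $k\in\hG$ with $\psi=k\phi$, and let $[\psi:\phi]\in\tE(M)$ be the class of $\nu(k)$. This is well defined by Lemma \ref{lem:local}. Clearly
\[
[\psi':\psi][\psi:\phi]=[\psi':\phi],\qquad[\psi f:\phi f]=[\psi:\phi]\quad(f\in\OO(M,\oo)).
\]
Hence $\rho(f):=[\phi f:\phi]$ is independent of $\phi$, and $\rho:\OO(M,\oo)\to\tE(M)$ is a homomorphism. Concretely, $\rho(f)$ is represented by $(\rho_p(f))_p$, where $\rho_p(f)\in\Delta_p/\Sigma_p$ is the value of $\nu$ on any extension of $f$ to $\Lambda_p$.

\begin{defn}\label{def:E}
We put $E(M)=\tE(M)/\rho(\OO(M,\oo))$. The map $t\mapsto((1,t_p))_p$ induces a homomorphism $\kappa:\widehat\Z^\times\to E(M)$, and $E_\Q(M)$ is its cokernel. Projection to the determinants identifies $E_\Q(M)$ with the quotient of $\{\pm1\}^S$ by $(-1,\dots,-1)$ and the elements $(\det\rho_p(f))_{p\in S}$, for $f\in\OO(M,\oo)$.
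\end{defn}

At odd primes, $\rho_p(f)$ can be read off from the reduction of $f$. We identify the square classes of $\Z_p^\times$ with those of $\mathbb F_p^\times$.

\begin{lem}\label{lem:rho}
Let $p$ be odd and $f\in\OO(M,\oo)$. Let $f''$ be the action of $f$ on the radical $I$ of $M/pM$, and $f'$ the induced isometry of $(M/pM)/I$. Then $\rho_p(f)$ is the class of $\nu(f')\cdot(1,\det f'')$.
\end{lem}

\begin{proof}
Let $k\in\Gamma_p$ extend $f$. By (L2), $\nu(k)$ can be computed on $\Lambda/p\Lambda$, where $k$ preserves the totally isotropic subspace $I$. The stabilizer of $I$ is a split extension of $\mathrm{GL}(I)\times\OO(I^\perp/I)$ by a $p$-group. The map $\nu$ is trivial on elements of odd order, and it takes the value $(1,t)$ on the isometry $\mathrm{diag}(t,t^{-1})$ of a hyperbolic plane. So it equals $(1,\det)$ on $\mathrm{GL}(I)$. Finally, $I^\perp/I$ is the orthogonal sum of $(M/pM)/I$ and $(T_p/pT_p)/I$. The action of $k$ on the second summand is a product of reflections, so it contributes an element of $\Sigma_p$.
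\end{proof}

\begin{rem}
The prime $2$ contributes to $E(M)$ only if $c_2=0$. To compute $\rho_2(f)$, it is enough to know an extension of $f$ modulo $8$. Indeed, the kernel of reduction modulo $8$ in $\Gamma_2$ is $\tO((\Lambda_0)_2(8))$, on which $\nu$ is trivial by Proposition \ref{prop:Sigma}. See \cite{Shi18} for algorithms for such lifting problems.
\end{rem}

\subsection{Global embeddings}
Let $\bG$ be the algebraic group over $\Q$ of isometries of $\Lambda\otimes\Q$ fixing $h^2$. Fix a connected component $\mathcal D'$ of the period domain, which is the space of oriented negative definite planes in $\Lambda_0\otimes\mathbb R$. A reflection $\tau_v$ preserves $\mathcal D'$ if and only if $Q(v)>0$. So the stabilizer $\bG(\Q)^+$ of $\mathcal D'$ consists of the elements of positive spinor norm. Put $\Gamma^+=\Gamma\cap\bG(\Q)^+$. Let $\gamma_0\in\Gamma\setminus\Gamma^+$ be the reflection in a vector of $\Lambda_0$ of square $-2$.

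The spinor norm of an element of $\Gamma$ has even valuation at every prime, so it is $\pm1$. As $\Lambda_0$ contains roots, we get
\begin{equation}\label{eq:Gamma}
\nu(\Gamma^+)=\langle\epsilon\rangle\subset\Delta.
\end{equation}
We also have
\begin{equation}\label{eq:classone}
\bG(\Af)=\hG\cdot\bG(\Q)^+.
\end{equation}
Indeed, for $g\in\bG(\Af)$, the complement of $h^2$ in the unimodular lattice $g^{-1}\Lambda$ lies in the genus of $\Lambda_0$. It is isometric to $\Lambda_0$ by \cite[Corollary 1.13.3]{Nik80}. The two unimodular overlattices of $\langle h^2\rangle\oplus\Lambda_0$ are exchanged by $1\oplus(-1)$. Hence some $\gamma\in\bG(\Q)$ maps $g^{-1}\Lambda$ to $\Lambda$, and we replace $\gamma$ by $\gamma_0\gamma$ if necessary.

\begin{prop}\label{prop:exist}
The set $\CE$ is non-empty if and only if all $\CE_p$ are non-empty.
\end{prop}

\begin{proof}
Assume that all $\CE_p$ are non-empty. Since $r\le21$, the theorems of Hasse--Minkowski and Witt give an isometric embedding $\phi_0:M\otimes\Q\to\Lambda\otimes\Q$ with $\phi_0(\oo)=h^2$. It lies in $\CE_p$ for almost all $p$. By Witt's theorem, there is $g\in\bG(\Af)$ with $g\phi_0\in\prod_p\CE_p$. Writing $g=k\gamma$ as in \eqref{eq:classone}, we get $\gamma\phi_0\in\CE$. The converse is clear.
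\end{proof}

Now fix $\phi\in\CE$. Put $T=\phi(M)^\perp$ and $V=T\otimes\Q$, a space of signature $(21-r,2)$. The stabilizer of $\phi$ in $\bG$ is the orthogonal group $\bH$ of $V$. Put
\[
K=\bH(\Af)\cap\hG=\prod_p\tO(T_p),\qquad\bH(\Q)^+=\bH(\Q)\cap\bG(\Q)^+.
\]
Given $a\in\bH(\Af)$, write $a=k^{-1}\gamma$ with $k\in\hG$ and $\gamma\in\bG(\Q)^+$. The embedding $\phi_a:=\gamma\phi=k\phi$ is rational, and it is integral and primitive at every prime. So $\phi_a\in\CE$, and it is well defined modulo $\hG\cap\bG(\Q)^+=\Gamma^+$.

\begin{lem}\label{lem:cosets}
The map $a\mapsto\phi_a$ induces a bijection $K\backslash\bH(\Af)/\bH(\Q)^+\to\Gamma^+\backslash\CE$.
\end{lem}

\begin{proof}
Let $\psi\in\CE$. By Lemma \ref{lem:local} and Witt's theorem, $\psi=k\phi=\gamma\phi$ with $k\in\hG$ and $\gamma\in\bG(\Q)$. Using a reflection in a negative vector of $V$, we may take $\gamma\in\bG(\Q)^+$. Then $k$ and $\gamma$ are unique up to right multiplication by $K$ and $\bH(\Q)^+$ respectively. Thus $\psi\mapsto k^{-1}\gamma$ defines the inverse map.
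\end{proof}

\begin{prop}\label{prop:torsor}
If $r\le20$, then $\psi\mapsto[\psi:\phi]$ induces a bijection $\Gamma^+\backslash\CE\to\tE(M)$.
\end{prop}

\begin{proof}
The map is well defined by \eqref{eq:Gamma}. Since $r\le20$, Theorem \ref{thm:SA} applies to $V$.

Represent a class of $\tE(M)$ by $\delta\in\Delta$ with almost all components trivial. Choose $a\in\bH(\Af)$ with $\nu(a)=\delta$, and write $a=k^{-1}\gamma$ as above. Then $\theta(\gamma)$ is positive and has even valuation everywhere, so $\nu(\gamma)\in\langle\epsilon\rangle$. Hence $[\phi_a:\phi]$ is the class of $\delta$. This proves surjectivity.

As $\phi$ is arbitrary, for injectivity it suffices to show that $[\psi:\phi]=1$ implies $\psi\in\Gamma^+\phi$. Write $\psi=k\phi=\gamma\phi$. After changing $\psi$ by an element of $\Gamma^+$ and $k$ by an element of $K$, we have $\nu(k)=1$. After changing $\gamma$ by an element of $\bH(\Q)$, we have $\nu(\gamma)=1$. Then $a=k^{-1}\gamma$ lies in the kernel of $\nu$ on $\bH(\Af)$. Since $K$ is open, Theorem \ref{thm:SA} gives $a\in K\cdot\bH(\Q)^+$. We conclude by Lemma \ref{lem:cosets}.
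\end{proof}

\section{Non-emptiness and irreducible components}

In this section we prove the geometric parts of Theorems \ref{thm:A} and \ref{thm:B}.

An \emph{oriented marking} of a cubic fourfold $X$ is an isometry $\varphi:H^4(X,\Z)\to\Lambda$ sending $h_X^2$ to $h^2$ and the period of $X$ into $\mathcal D'$. The oriented markings of $X$ form one $\Gamma^+$-orbit. For $\phi\in\CE$, put
\[
Z_\phi=\{[X]\in\CC\mid\phi(M)\subset\varphi(A(X))\text{ for some oriented marking }\varphi\}.
\]
We use the following consequence of \cite{Voi86,Laz10,Loo09}; see \cite[Lemmas 4.8, 4.11 and the proof of Proposition 4.14]{YY}. The set $\CC_M$ is the union of the finitely many distinct sets $Z_\phi$. Each $Z_\phi$ is an irreducible closed subvariety of dimension $21-r$, and it contains a cubic with $r(A(X))=r$. The next lemma is the argument of \cite[Corollary 4.16]{YY}.

\begin{lem}\label{lem:components}
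The map $\phi\mapsto Z_\phi$ identifies $\Gamma^+\backslash\CE/\OO(M,\oo)$ with the set of irreducible components of $\CC_M$. A cubic with $r(A(X))=r$ lies on at most one component.
\end{lem}

\begin{proof}
Clearly $Z_\phi$ depends only on the double coset of $\phi$. Suppose that $[X]\in Z_\phi\cap Z_\psi$ and $r(A(X))=r$. There are oriented markings with $\varphi_1(A(X))=\phi(M)$ and $\varphi_2(A(X))=\psi(M)$. Then $\gamma=\varphi_2\varphi_1^{-1}\in\Gamma^+$, and $\gamma\phi=\psi f$ for some $f\in\OO(M,\oo)$.
\end{proof}

When $r=21$, the form $-Q$ on $T=\phi(M)^\perp$ is a multiple of a primitive positive definite binary form. Let $D<0$ be the discriminant of this primitive form, and $\Cl(D)^2$ the subgroup of squares in its form class group. The group $\OO(M,\oo)$ acts on $T^\vee/T$ through the gluing isomorphism $M^\vee/M\cong T^\vee/T$.

\begin{thm}\label{thm:comp}
The space $\CC_M$ is non-empty if and only if $r+\ell(M)\le23$ and $d_p=1$ for all $p\in S$. Assume that this is the case.
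\begin{enumerate}
\item If $r\le20$, then $E(M)$ acts simply transitively on the set of irreducible components of $\CC_M$, the class of $[\psi:\phi]$ sending $Z_\phi$ to $Z_\psi$.
\item If $r=21$, then $\CC_M$ consists of $|\Cl(D)^2|\cdot|\OO(M,\oo)\backslash\OO(q_T)/\SO(T)|$ points.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:local} and Proposition \ref{prop:exist}. Since $[\psi f:\phi]=\rho(f)[\psi:\phi]$, part (1) follows from Proposition \ref{prop:torsor} and Lemma \ref{lem:components}.

Let $r=21$. Then $V$ is a negative definite plane, so $\bH(\Q)^+=\SO(V)$. Put $B=\prod_p\OO(T_p)$. By \cite[Theorem 1.9.5]{Nik80}, $B/K=\OO(q_T)$. Each $f\in\OO(M,\oo)$ extends to an element $k_f=f\oplus b_f$ of $\hG$, where $b_f\in B$ lifts the action of $f$ on $T^\vee/T$. Also $f\oplus1\in\bG(\Q)^+$, because $M$ is positive definite. If $\psi=k\phi=\gamma\phi$, then $\psi f=kk_f\phi=\gamma(f\oplus1)\phi$. So $f$ acts on the double cosets of Lemma \ref{lem:cosets} by $a\mapsto b_f^{-1}a$. Therefore
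\[
\CC_M\cong K'\backslash\bH(\Af)/\SO(V),
\]
where $K'\subset B$ is generated by $K$ and the elements $b_f$.

This set maps onto $B\backslash\bH(\Af)/\SO(V)$, the set of proper classes in the genus of $T$. By Gauss's principal genus theorem, the latter has $|\Cl(D)^2|$ elements. Every $\OO(T_p)$ contains a reflection, so each class has a representative in the commutative group $\SO(V\otimes\Af)$. Hence each fibre is in bijection with $K'\backslash B/\SO(T)$, which proves (2).
\end{proof}

\begin{cor}\label{cor:21}
If $r+\ell(M)\le21$, then $\CC_M$ is non-empty and irreducible.
\end{cor}

\begin{proof}
Here $c_p\ge2$ for all $p$. So $\CC_M\ne\emptyset$, and $E(M)$ is trivial by \eqref{eq:Sigma}. If $r=21$, then $\ell(M)=0$, and $T$ would be an even unimodular definite lattice of rank $2$, which is impossible. Thus Theorem \ref{thm:comp}(1) applies.
\end{proof}

\begin{rem}\label{rem:22}
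(1) Suppose that $r+\ell(M)=22$, and let $P$ be the set of primes with $c_p=1$. These primes are odd. By \eqref{eq:Sigma}, the Legendre symbols $(1,t)\mapsto\bigl(\frac tp\bigr)$ and $(-1,t)\mapsto\bigl(\frac{2d_pt}p\bigr)$ identify $\Delta_p/\Sigma_p$ with $\{\pm1\}$. Thus $E(M)$ is the quotient of $\{\pm1\}^P$ by $\bigl(\bigl(\frac{2d_p}p\bigr)\bigr)_{p\in P}$ and the elements $\rho(f)$, which are given by Lemma \ref{lem:rho}.

(2) By \cite[Proposition 7.3]{YY}, a finite intersection of Hassett divisors is a finite union of spaces $\CC_{M_j}$, where no $M_i$ embeds primitively in another $M_j$ preserving the distinguished elements. Each component of $\CC_{M_j}$ contains a cubic with $A(X)\cong M_j$, so it lies in no other $\CC_{M_i}$. Hence Theorem \ref{thm:comp} counts the components of the intersection, with no restriction on the $M_j$.
\end{rem}

\section{Galois action on the components}

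This section determines the components of $\CC_M$ over $\Q$ and, in positive dimension, the fields of definition of the geometric components.

The space $\CC$ is defined over $\Q$, and $\sigma\in\Aut(\C)$ sends $[X]$ to $[X^\sigma]$. We identify $\widehat H(X):=H^4(X,\Z)\otimes\widehat\Z$ with $H^4_{\text{\'et}}(X,\widehat\Z(2))$. Then $\sigma$ induces an isometry $\sigma_*:\widehat H(X)\to\widehat H(X^\sigma)$ compatible with cycle classes. The Hodge conjecture holds for cubic fourfolds \cite{Zuc77}, so $\sigma_*A(X)=A(X^\sigma)$. Hence $\CC_M$ is defined over $\Q$, and its components over $\Q$ correspond to the $\Aut(\C)$-orbits of its geometric components.

Choose oriented markings $\varphi$ and $\varphi'$ of $X$ and $X^\sigma$, and put $k_\sigma=\varphi'\sigma_*\varphi^{-1}\in\hG$. If $\varphi(A(X))=\phi(M)$ with $\phi\in\CE$, then $k_\sigma\phi\in\CE$, and Lemma \ref{lem:components} gives
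\begin{equation}\label{eq:conj}
Z_\phi^{\,\sigma}=Z_{k_\sigma\phi}.
\end{equation}
If $\sigma$ is complex conjugation, then $\sigma_*$ preserves integral cohomology and exchanges the Hodge types $(3,1)$ and $(1,3)$. In this case $k_\sigma\in\Gamma^+\gamma_0$.

\subsection{Reciprocity}
Let $\chi=(\chi_p):\Aut(\C)\to\widehat\Z^\times$ be the cyclotomic character.

\begin{lem}\label{lem:reciprocity}
For all $X$ and $\sigma$, we have $\nu(k_\sigma)=((1,\chi_p(\sigma)))_p$ in $\Delta/\langle\epsilon\rangle$.
\end{lem}

\begin{proof}
By \eqref{eq:Gamma}, the class of $\nu(k_\sigma)$ does not depend on the markings. We first show that it does not depend on $X$. Let $\mathcal U\subset\mathbb P^{55}_\Q$ parametrize smooth cubics, and let $\Delta'\subset\Delta$ be an open subgroup containing $\epsilon$. The \'etale cohomology of the universal family defines a finite \'etale $\Delta/\Delta'$-torsor $Y\to\mathcal U$ over $\Q$. Its fibre over $X$ is the set of isometries $\alpha:\widehat H(X)\to\Lambda\otimes\widehat\Z$ with $\alpha(h_X^2)=h^2$, modulo the open subgroup $\nu^{-1}(\Delta')$ of $\hG$. By \eqref{eq:Gamma}, oriented markings give a continuous section over the connected space $\mathcal U(\C)$. So the connected components of $Y_\C$ are the translates of this section. They are permuted by $\sigma$, which sends $(X,\alpha)$ to $(X^\sigma,\alpha\sigma_*^{-1})$. Hence $\nu(k_\sigma)$ is independent of $X$ modulo every $\Delta'$, and so modulo $\langle\epsilon\rangle$.

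We may now take $X$ to be the Fermat cubic and $\varphi'=\varphi$. Both sides are then continuous homomorphisms on $\mathrm{Gal}(\overline\Q/\Q)$. They agree on complex conjugation, since $\nu(\gamma_0)=(-1,-1)$. It remains to compare them on the Galois group of $\Q(\sqrt{-3})$.

Fix $p$, and let $g\in\Gamma_p$ be the image of a Frobenius element at a prime $q\ne p$ with $q\equiv1\pmod3$. By Weil's computation for diagonal hypersurfaces \cite{Wei49}, the eigenvalues of Frobenius on the untwisted $H^4$ are $q^2$, with multiplicity $21$, and $qJ^2$, $q\bar J^2$. Here $J\in\Q(\sqrt{-3})$ is a cubic Jacobi sum, with $J\bar J=q$. So the eigenvalues of $g$ are $1$, with multiplicity $21$, and $J/\bar J$, $\bar J/J$. In particular $\det g=1$. The integer $J+\bar J$ is non-zero, because $\sqrt{-q}\notin\Q(\sqrt{-3})$. Thus $-1$ is not an eigenvalue, and the formula of Zassenhaus \cite{Zas62} gives
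\[
\theta(g)=\det\frac{1+g}{2}=\frac{(J+\bar J)^2}{4q}=q\quad\text{in }\Q_p^\times/\Q_p^{\times2}.
\]
This is the value of $\chi_p$ modulo squares. We conclude by the Chebotarev density theorem over $\Q(\sqrt{-3})$.
\end{proof}

In rank $21$ we need a form of the main theorem of complex multiplication (cf.\ \cite{Riz05,Ito25}).

\begin{lem}\label{lem:CM}
Suppose that $r(A(X))=21$, and put $V=A(X)^\perp\otimes\Q$. Let $a\in\SO(V\otimes\Af)$, extended by the identity on $A(X)$. Then there is $\sigma\in\Aut(\C)$ such that $\sigma_*a$ is induced by a Hodge isometry $H^4(X,\Q)\to H^4(X^\sigma,\Q)$.
\end{lem}

\begin{proof}
The two Hodge lines of $V\otimes\C$ are its isotropic lines, so they are defined over an imaginary quadratic field $F$. Let $C$ be an elliptic curve with complex multiplication by $F$. Write $\mathrm{End}(H_1(C,\Q))=F\oplus W$, where $W$ consists of the $F$-antilinear maps. Both $W$ and the Tate twist $V(2)$ are two-dimensional Hodge structures of type $(1,-1),(-1,1)$, with Hodge lines defined over $F$. They are isomorphic, since $\mathrm{GL}_2(\Q)$ is transitive on $\mathbb P^1(F)\setminus\mathbb P^1(\Q)$. This gives a morphism of Hodge structures
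\[
j:\mathrm{End}(H_1(C,\Q))\longrightarrow H^4(X,\Q(2))
\]
with kernel $F$ and image $V$. Through $j$, left multiplication by $F$ on $W$ identifies the norm one torus of $F$ with $\SO(V)$. By Hilbert's Theorem 90, $a=s/\bar s$ for a finite id\`ele $s$ of $F$. Thus $a\,j(w)=j(sws^{-1})$ for $w\in W$.

By Andr\'e \cite[Th\'eor\`emes 0.6.2, 0.6.3]{And96}, Hodge classes on products of cubic fourfolds and abelian varieties are motivated, hence absolute Hodge. So for every $\sigma$ there is a morphism of Hodge structures $j^\sigma$ for the pair $(C^\sigma,X^\sigma)$ with $\sigma_*j=j^\sigma\sigma_*$. By the main theorem of complex multiplication for elliptic curves \cite[Theorem 5.4]{Shm71}, we can choose $\sigma$ such that $\sigma_*s$ is induced by an isomorphism of Hodge structures $\alpha:H_1(C,\Q)\to H_1(C^\sigma,\Q)$. Then
\[
\sigma_*a\,j(w)=j^\sigma(\alpha w\alpha^{-1})\qquad(w\in W).
\]
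So the isometry $\sigma_*a$ is rational and respects the Hodge structures on $V$. The same holds on $A(X)$, where it equals $\sigma_*$.
\end{proof}

\subsection{Components over $\Q$}

\begin{thm}\label{thm:galois}
Assume that $\CC_M\neq\emptyset$.
\begin{enumerate}
\item If $r\le20$, then $\sigma\in\Aut(\C)$ acts on the irreducible components of $\CC_M$ as the element $\kappa(\chi(\sigma))$ of $E(M)$. The field of definition of each component is the multiquadratic field fixed by the kernel of $\kappa\circ\chi$.
\item In every rank, $\CC_M$ has exactly $|E_\Q(M)|$ irreducible components over $\Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from \eqref{eq:conj}, Lemma \ref{lem:reciprocity} and Theorem \ref{thm:comp}. It implies (2) for $r\le20$.

Let $r=21$ and fix $\phi\in\CE$. The map $\CC_M\to E_\Q(M)$ sending $Z_\psi$ to the class of $[\psi:\phi]$ is constant on $\Aut(\C)$-orbits, by \eqref{eq:conj} and Lemma \ref{lem:reciprocity}. It sends $Z_{\phi_a}$ to the class of $(\det a_p)_{p\in S}$, so it is surjective. As $\phi$ is arbitrary, it remains to show that a point $Z_\psi$ with trivial image is conjugate to $Z_\phi$.

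After replacing $\psi$ by some $\psi f$, we have $\psi=\phi_a$, where $\det a_p$ is the same for all $p\in S$. Multiplying $a$ by an element of $K$, we may assume that $\det a_p$ is the same for all primes $p$. Let $\tau\in\bH(\Q)$ be a reflection. If $a=k^{-1}\gamma$, then $a\tau=(\gamma_0k)^{-1}(\gamma_0\gamma\tau)$ with $\gamma_0\gamma\tau\in\bG(\Q)^+$. Hence $Z_{\phi_{a\tau}}=Z_{\gamma_0\phi_a}$ is the complex conjugate of $Z_{\phi_a}$. We may therefore assume that $a\in\SO(V\otimes\Af)$.

Let $Z_\phi=\{[X]\}$, and choose an oriented marking $\varphi$ with $\varphi(A(X))=\phi(M)$. By Lemma \ref{lem:CM}, there is $\sigma$ such that $k_\sigma a$ is rational and sends the period of $X$ to that of $X^\sigma$. Both periods lie in $\mathcal D'$, so $k_\sigma a\in\bG(\Q)^+$. Thus $\phi_a=k_\sigma\phi$ modulo $\Gamma^+$, and $Z_\psi=Z_\phi^{\,\sigma}$ by \eqref{eq:conj}.
\end{proof}

Theorems \ref{thm:comp} and \ref{thm:galois} together give Theorem \ref{thm:B}. Since $S=\emptyset$ when $r+\ell(M)\le22$, we also obtain the following.

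\begin{cor}\label{cor:22}
If $r+\ell(M)\le22$, then $\CC_M$ is non-empty and irreducible over $\Q$.
\end{cor}

\begin{example}
For the lattice of rank $21$ in \cite[Remark 4.15]{YY}, we have $D=-787$, $|\Cl(D)|=5$ and $\OO(q_T)=\{\pm1\}$. So $\CC_M$ consists of five cubic fourfolds, which form one Galois orbit.
\end{example}

\section{Sharpness of the bounds}

We finish by classifying the reducible spaces in rank $11$, and by constructing the examples that complete the proof of Theorem \ref{thm:A}.

\begin{cor}\label{cor:11}
Let $r=11$. Then $\CC_M$ is non-empty. It is reducible if and only if $M=\langle\oo\rangle\oplus N_0(3)$ for an even lattice $N_0$ with $\OO(N_0)=\SO(N_0)$. In this case it has two components, which are defined over $\Q(\sqrt{-3})$ and exchanged by complex conjugation.
\end{cor}

\begin{proof}
By Corollaries \ref{cor:21} and \ref{cor:22}, we may assume that $\ell(M)=11$. This means that some prime divides all products in $M$. Since $(\oo.\oo)=3$, that prime is $3$, and so $M=\langle\oo\rangle\oplus N_0(3)$ with $N_0$ even. Now $c_3=1$, and $c_p\ge2$ for $p\ne3$. As $M_3'=0$, we have $d_3=-1$, so $2d_3$ is a square modulo $3$. By Remark \ref{rem:22} and Lemma \ref{lem:rho}, $E(M)=\{\pm1\}/\det\OO(N_0)$, and $\kappa$ is the quadratic character modulo $3$. Theorems \ref{thm:comp} and \ref{thm:galois} now give the result.
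\end{proof}

Our examples come from a single family. Put $n=r-1$. Let $m$ be a positive integer, and let $a_1,\dots,a_n$ be even integers with $a_1>4m$ and $a_{i+1}>a_i+2m$. Let $N$ have a basis $e_1,\dots,e_n$ with
\[
(e_i.e_i)=a_i,\qquad(e_i.e_{i+1})=m,\qquad(e_i.e_j)=0\ \text{ for }|i-j|>1.
\]
Set $M=\langle\oo\rangle\oplus N$, where $(\oo.\oo)=3$. The residues of the $a_i$ modulo any odd integer can be prescribed freely.

\begin{lem}\label{lem:family}
For $2\le r\le21$, the lattice $M$ satisfies \eqref{star}, and $\OO(M,\oo)=\OO(N)=\{\pm1\}$. For a prime $p\nmid m$, the radical of $N/pN$ has dimension at most $1$.
\end{lem}

\begin{proof}
For $x=\sum x_ie_i$ we have $(x.x)\ge\sum(a_i-2m)x_i^2$. This exceeds $2$ if $x\ne0$, so \eqref{star} holds. Let $f\in\OO(N)$. The same inequality shows that $f(e_i)$ lies in the span of $e_1,\dots,e_i$. So $f$ is triangular, with diagonal entries $\pm1$. If $f(e_i)$ also involved some $e_j$ with $j<i$, its square would be at least $a_i+a_j-4m>a_i$. Hence $f(e_i)=\pm e_i$, and the signs agree because $m\neq0$. Finally, the Gram matrix of $N$ has a minor of size $n-1$ equal to $m^{n-1}$.
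\end{proof}

\begin{thm}\label{thm:sharp}
Let $p_1,\dots,p_k$, with $k\ge1$, be distinct primes congruent to $1$ modulo $12$. In each of the following cases, and for each indicated $r$, there is a lattice $M$ of rank $r$ satisfying \eqref{star} with the stated properties.
\begin{enumerate}
\item For $r=11$: $r+\ell(M)=22$, and $\CC_M$ has two irreducible components.
\item For $12\le r\le20$: $r+\ell(M)=22$, and $\CC_M$ has exactly $2^k$ irreducible components, each with field of definition $\Q(\sqrt{p_1},\dots,\sqrt{p_k})$.
\item For $r=21$: $r+\ell(M)=22$, and $\CC_M$ has more than $k$ points.
\item For $12\le r\le21$: $r+\ell(M)=23$, and $\CC_M$ has exactly $2^{k-1}$ irreducible components over $\Q$.
\item For $12\le r\le21$: $r+\ell(M)=23$, and $\CC_M$ is empty.
\item For $12\le r\le20$: $\CC_M$ is non-empty and irreducible.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take $m=3$ and all $a_i$ divisible by $6$. Then $N=N_0(3)$, where $N_0$ is even of rank $10$ and $\OO(N_0)=\{\pm1\}=\SO(N_0)$. So Corollary \ref{cor:11} applies.

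In the other cases $m$ will be prime to $6$. We take $a_1\equiv1$ and $a_i\equiv2\pmod3$ for $i\ge2$. By induction, all leading principal minors of the Gram matrix of $N$ are then $1$ modulo $3$. Together with Lemma \ref{lem:family}, this gives
\begin{equation}\label{eq:good}
\ell_p\le1,\qquad c_p\ge22-r\qquad\text{for all }p\nmid m.
\end{equation}

Take first $m=1$, so that $\ell(M)=1$. For $r\le20$, Corollary \ref{cor:21} gives (6). For $r=21$, the space $\CC_M$ is non-empty and $T^\vee/T$ is cyclic. So $Q$ is primitive on $T$, and $D=-\disc(M)$. Thus $|D|$ tends to infinity with $a_n$. By Chowla's theorem \cite{Cho34}, so does the number $|\Cl(D)^2|$ of classes in a genus. Now (3) follows from Theorem \ref{thm:comp}.

In the remaining cases, put $\ell=22-r$ for (2), and $\ell=23-r$ for (4) and (5). Then $2\le\ell\le n$. Take $m=p_1\cdots p_k$ for (2) and (4), and $m=5$ for (5). Choose $a_i\equiv2\pmod m$ for $i\le n-\ell$, and $a_i\equiv0\pmod m$ for $i>n-\ell$. Modulo a prime $p\mid m$, the Gram matrix of $M$ is diagonal, and we find
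\[
\ell_p=\ell=\ell(M),\qquad d_p=(-1)^\ell\cdot3\cdot2^{\,n-\ell}.
\]
At such a prime, the non-trivial element $f$ of $\OO(M,\oo)$ extends to the isometry $1\oplus(-1)$ of $\Lambda_p=\langle h^2\rangle\oplus(\Lambda_0)_p$. As $\Lambda_0$ has rank $22$ and discriminant $3$, we get $\rho_p(f)=(1,3)$. Both $-1$ and $3$ are squares modulo each $p_i$, so $\rho_{p_i}(f)$ is trivial.

In case (2), $n-\ell$ is odd, so $2d_{p_i}$ is a square. By \eqref{eq:good} and Remark \ref{rem:22}, $E(M)=\{\pm1\}^k$, and $\kappa$ is given by the Legendre symbols modulo the $p_i$. Theorems \ref{thm:comp} and \ref{thm:galois} give the claim.

In cases (4) and (5), $n-\ell$ is even, and by \eqref{eq:good} the critical primes are those dividing $m$. At these primes $d_p=\pm3$. This is not a square modulo $5$, which gives (5). It is a square modulo each $p_i$, so in case (4) we have $\CC_M\ne\emptyset$ and $E_\Q(M)=\{\pm1\}^k/\langle(-1,\dots,-1)\rangle$.
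\end{proof}

\begin{rem}\label{rem:genus}
The lattice $N_0$ in the proof of (1) has a tridiagonal Gram matrix with off-diagonal entries $1$, so $\ell(N_0)\le1$. By (L1), it represents $2$ over every $\Z_p$. Hence some lattice $N_1$ in its genus has a root \cite[102:5]{OM}, and therefore an isometry of determinant $-1$. The lattices $\langle\oo\rangle\oplus N_0(3)$ and $\langle\oo\rangle\oplus N_1(3)$ satisfy \eqref{star} and lie in the same genus. By Corollary \ref{cor:11}, the moduli space is reducible for the first and irreducible for the second.
\end{rem}

\end{document}
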